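\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\B{\mathcal B}
\def\G{\mathcal G}
\def\K{\mathcal K}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\Z{\mathcal Z}
\def\p{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\tilde a}
\newcommand{\tk}{\tilde k}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Inverse transport without angular resolution]{Generic Uniqueness and
Non-uniqueness in Inverse Stationary Transport without Angular Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In stationary transport, isotropic sources and angularly averaged
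measurements do not always determine the attenuation and the scattering.
For a generic attenuation they do, provided that the scattering vanishes
near the boundary. No smallness is needed, and in dimensions three and
higher the whole anisotropic scattering kernel is determined.
\end{abstract}

\maketitle

\section{Introduction}

We study whether the attenuation and the scattering of a medium can be found
from steady boundary measurements in which neither the sources nor the
detectors resolve directions. Let $M\subset\R^n$, $n\ge2$, be a bounded,
strictly convex domain with smooth boundary, and let $\Sp$ be the unit
sphere. The density $u(x,v)$ of the particles at $x\in M$ that move in the
direction $v\in\Sp$ obeys
\begin{equation}\label{TE}
 -v\cdot\nabla_xu(x,v)-a(x)u(x,v)+\int_\Sp k(x,v',v)u(x,v')\,dv'=0,
\end{equation}
where $a$ is the attenuation and $k$ is the scattering kernel.

Let $\nu_x$ be the outer unit normal and
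$\Gamma_\pm=\{(x,v)\in\p M\times\Sp:\pm v\cdot\nu_x>0\}$. The full albedo
operator is the map $u|_{\Gamma_-}\mapsto u|_{\Gamma_+}$. In optical
tomography one usually has much less. The source is isotropic,
\begin{equation}\label{BC}
 u(x,v)=f(x)\quad\text{on }\Gamma_-,
\end{equation}
and only the outgoing current is recorded. This defines the {\em averaged
albedo operator}
\[
 \Lambda f(x)=\int_{v\cdot\nu_x>0}u(x,v)\,v\cdot\nu_x\,dv,\qquad x\in\p M.
\]
The inverse problem is to decide whether $\Lambda$ determines $a$ and $k$.
It is the counterpart of Calder\'on's problem in transport theory.

Much is known when angles or times are resolved. Choulli and Stefanov
\cite{CS} split the kernel of the full albedo operator into ballistic, single
scattering and multiple scattering parts. From their different singularities
they recovered $a$ and, for $n\ge3$, also $k$. Small kernels in the plane are
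treated in \cite{SU}. Bal and Jollivet \cite{BJ08} obtained stability by
testing the kernel against concentrating functions. McDowall, Stefanov and
Tamasan \cite{MST} carried this argument to refractive media, modulo gauge.
With directional sources and averaging detectors, Langmore \cite{La} recovered
$a$ and the spatial factor of a small kernel with known phase function. For
time-resolved data averaged on both sides, Bal and Jollivet \cite{BJ09}
recovered $a$ and, under further hypotheses, the spatial factor of a kernel
that vanishes near $\p M$.

The operator $\Lambda$ was analyzed by Bal, Langmore and Monard \cite{BLM};
see also the survey \cite{Bal}. They related the linearized problem to
products of harmonic functions, and reconstructed approximately the low
frequencies of a small scattering coefficient. Zhao and Zhong \cite{ZZ}
pointed out that uniqueness is open beyond the linearized problem with small
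coefficients. They proved instability estimates, which were recently extended
to general domains in \cite{DFRV}. In the diffusion approximation, Arridge and
Lionheart \cite{AL} showed that steady data cannot separate absorption from
scattering. Their examples rest on the Liouville transformation and do not
apply to \eqref{TE}.

We answer the question for kernels that vanish near $\p M$. By Theorem
\ref{thm_non}, uniqueness fails in every dimension, even for isotropic
scattering. By Theorem \ref{thm_gen}, the failure is exceptional: a medium
whose attenuation lies in a certain dense $G_\delta$ set is determined by
$\Lambda$ among all media in its class. For $n\ge3$ this includes the angular
dependence of $k$, although $k$ has $3n-2$ variables and the kernel of
$\Lambda$ has only $2n-2$.

The starting point is the argument of \cite[Section 5]{MST}. There the source
concentrates on a ray, and the detector concentrates either on the same ray or
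on the rays that meet it. Multiple scattering drops out because it has an
integrable kernel and is tested on a set that shrinks to a null set. Our
sources and detectors cannot concentrate in this way, so we let the medium do
it. A faint absorbing speck casts a thin shadow, which serves as a beam. Two
crossing shadows then isolate single scattering, by the same shrinking of
supports. (That a speck can replace a pinhole is an old idea in optics
\cite{Co}.) To isolate the ballistic part we use a faint absorbing needle.
Through the nonlinearity of the exponential, it creates frequencies that no
X-ray transform contains. Baire's theorem turns these two perturbation
arguments into a generic statement. The counterexamples come from the same
decomposition and Borsuk's antipodal theorem.

\section{The structure of the averaged albedo operator's kernel}

For $j\ge1$ let $M_j=\{x\in M:\dist(x,\p M)\ge1/j\}$. Let $\K_j$ be the set of
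kernels $k\ge0$ that vanish for $x\notin M_j$, are Lipschitz in $x$ with
constant $j$, and satisfy
\[
 |\p_{v',v}^\gamma k(x,v',v)|\le j^{|\gamma|+1}|\gamma|!
 \quad\text{for all }\gamma\text{ and all }v',v\in\Sp .
\]
Here $k$ is extended to be homogeneous of degree zero in $v'$ and in $v$. Each
$\K_j$ is compact in the uniform norm. Their union contains the isotropic,
Rayleigh and Henyey--Greenstein kernels with a compactly supported Lipschitz
density (and a Lipschitz anisotropy factor $g(x)$ with $\sup|g|<1$).

\begin{definition}
A pair $(a,k)$ is {\em admissible} if $a\in C(\overline M)$, $k\in\K_j$ for
some $j$, and the subcritical condition $\int_\Sp k(x,v',v)\,dv\le a(x)$
holds for all $x,v'$.
\end{definition}

For $y\in M$ let $x_\pm(y,v)$ be the point where the ray $y\pm sv$, $s>0$,
meets $\p M$. We identify a pair of distinct boundary points with the chord
joining them. For $x\ne y$ in $\overline M$ put $v(x,y)=(y-x)/|y-x|$ and
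\[
 Ia(x,y)=|x-y|\int_0^1a\bigl((1-t)x+ty\bigr)\,dt,\qquad E=e^{-Ia}.
\]
On chords, $I$ is the X-ray transform. For $x,x'\in\p M$ and $y\in M$ put
\begin{gather*}
 \rho(x,x')=\frac{|\nu_x\cdot v(x,x')|\,|\nu_{x'}\cdot v(x,x')|}{|x-x'|^{n-1}},
 \qquad P(x,y)=\frac{|\nu_x\cdot v(x,y)|}{|x-y|^{n-1}}E(x,y),\\
 Q^+_x(y,v)=P(x,y)k(y,v,v(y,x)),\qquad
 Q^-_{x'}(y,v)=P(x',y)k(y,v(x',y),v).
\end{gather*}
For a function $q$ on $M\times\Sp$ we write $\bar q(y)=\sup_v|q(y,v)|$.

The following expansion is the average of the one in \cite{CS}; compare
\cite{BLM,BJ09}. We give the proof because we need the bound \eqref{Bbound}.

\begin{proposition}\label{kernel}
Let $(a,k)$ be admissible, with $k\in\K_j$. Then $\Lambda$ has the kernel
$\alpha_0+\alpha_1+\alpha_2$, where $\alpha_0=\rho E$,
\begin{align}
 \alpha_1(x,x')&=\int_MP(x,y)\,k\bigl(y,v(x',y),v(y,x)\bigr)\,P(x',y)\,dy,
 \label{alpha1}\\
 \alpha_2(x,x')&=\B(Q^+_x,Q^-_{x'}),\label{alpha2}
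\end{align}
and $\B$ is a bilinear form, independent of $x$ and $x'$, with
\begin{equation}\label{Bbound}
 |\B(q_+,q_-)|\le C\iint_{M\times M}
 \frac{\bar q_+(y)\,\bar q_-(y')}{|y-y'|^{n-1}}\,dy\,dy'.
\end{equation}
The constant depends only on $M$, $j$ and an upper bound for $a$. The
scattered part $S:=\alpha_1+\alpha_2$ is continuous on $\p M\times\p M$. For
fixed $j$, it depends continuously on $(a,k)$ in the uniform norms.
\end{proposition}

\begin{proof}
Let $K$ be the integral operator in \eqref{TE}. With $x'=x_-(y,v)$, set
\[
 Jf(y,v)=E(x',y)f(x'),\qquad
 Gq(y,v)=\int_0^{|y-x'|}E(y-sv,y)\,q(y-sv,v)\,ds.
\]
By subcriticality, in $L^1(M\times\Sp)$ we have
\[
 \|KGq\|\le\|aGq\|\le\bigl(1-e^{-\diam(M)\sup a}\bigr)\|q\|.
\]
So \eqref{TE}, \eqref{BC} has the unique $L^1$ solution
\[
 u=Jf+GKJf+GK\,G(1-KG)^{-1}KJf .
\]
Take the outgoing current of each term. Polar coordinates about $x$ and the
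substitution $dv'=|\nu_{x'}\cdot v'|\,|x'-y|^{1-n}dx'$ give the three kernels,
with $\B(q_+,q_-)=\int_{M\times\Sp}q_+\,G(1-KG)^{-1}q_-$. The continuity
statements follow, since $K$ and $G$ depend continuously on $(a,k)$ in the
$L^1$ operator norm.

Let $\mathcal R$ be the operator on $M$ with kernel $|y-y'|^{1-n}$. Then
$\int_\Sp|Gq|\,dv\le\mathcal R\bar q$, so $\overline{KGq}\le j\mathcal R\bar q$.
Also $\|\overline{KGq}\|_{L^1}\le C\|q\|_{L^1}$. Each power $\mathcal R^l$,
$l\ge1$, has a kernel that is $O(|y-y'|^{1-n})$, and $\mathcal R^{n+1}$ has a
bounded kernel. Writing $w=(1-KG)^{-1}q$ as
\[
 w=\sum_{l=0}^{n+1}(KG)^lq+(KG)^{n+2}w,
\]
we get $\bar w\le C(\bar q+\mathcal R\bar q)$. Hence
$\int_\Sp|Gw|\,dv\le C\mathcal R\bar q$, which gives \eqref{Bbound}.
\end{proof}

A tilde will mark the objects attached to a second pair $(\ta,\tk)$. By the
proposition, $\Lambda=\tilde\Lambda$ if and only if
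\begin{equation}\label{same}
 \tilde E-E=(S-\tilde S)/\rho\quad\text{on all chords}.
\end{equation}

\section{Statement of the main results}

For an integer $m\ge1$, let $\U^m$ be the set of nonnegative functions in
$C^m(\overline M)$, and put $\Omega=M$. For $m=\infty$, fix an open set
$\Omega\Subset M$ and let $\U^\infty$ be the set of nonnegative smooth
functions that vanish outside $\Omega$. With the $C^m$ topology, each $\U^m$
is a complete metric space.

\begin{theorem}\label{thm_gen}
Let $n\ge2$ and $1\le m\le\infty$. There is a dense $G_\delta$ set
$\G\subset\U^m$ with the following property. Let $(a,k)$ and $(\ta,\tk)$ be
admissible, with $a\in\G$, $\ta\in\U^m$ and $\Lambda=\tilde\Lambda$.

{\bf Case $n\ge3$:} Then $a=\ta$ and $k=\tk$.

{\bf Case $n=2$:} Then $a=\ta$ and $k(x,v,-v)=\tk(x,v,-v)$ for all $x,v$. In
particular, $k=\tk$ if both kernels are isotropic.
\end{theorem}

The set $\G$ does not depend on the kernels. The second medium need not be
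generic or close to the first. When the attenuation is known, local data
suffice.

\begin{theorem}\label{thm_loc}
The set $\G$ can be chosen so that the following also holds. Let $(a,k)$ and
$(a,\tk)$ be admissible with $a\in\G$, and let $\Sigma_\pm\subset\p M$ be open.
Suppose that $\Lambda f=\tilde\Lambda f$ on $\Sigma_+$ for all $f$ supported
in $\Sigma_-$. Then $k(y,v',v)=\tk(y,v',v)$ whenever $x_-(y,v')\in\Sigma_-$,
$x_+(y,v)\in\Sigma_+$, and either $n\ge3$ or $v=-v'$.
\end{theorem}

Thus an isotropic kernel is then determined in all of $M$ by measurements on
one arbitrarily small boundary patch. The last theorem shows that, for finite
$m$, genericity cannot be dropped from Theorem \ref{thm_gen}.

\begin{theorem}\label{thm_non}
Let $M$ be the unit ball in $\R^n$, $n\ge2$, and let $1\le m<\infty$. Let
$a_0\in C^\infty(\overline M)$ and $k_0\in C_c^\infty(M)$ be radial, with
$k_0\ge0$, $k_0\not\equiv0$, and $a_0>|\Sp|\,k_0$ on $\overline M$. Then every
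$C^m$ neighborhood of $(a_0,k_0)$ contains two different admissible pairs
$(a_\pm,k_\pm)$ with the same averaged albedo operator. They are radial and
isotropic, with $a_\pm\in C^m(\overline M)\cap C^\infty(M)$ and
$k_\pm\in C_c^\infty(M)$.
\end{theorem}

We prove no stability estimate, and we do not treat scattering that reaches
the boundary. We also do not decide whether genericity is needed when
$m=\infty$, or when one of the two coefficients is known.

\section{Preliminary estimates}

Let $C^{r,r}$ be the space of functions on $\p M\times\p M$, or on an open
subset of it, with continuous derivatives $\p_x^\gamma\p_{x'}^{\gamma'}$ for
$|\gamma|,|\gamma'|\le r$. It is an algebra, and it is stable under
composition with smooth functions. The first lemma says that $r$ derivatives
of $a$ give $S$ that many derivatives in each variable at once.

\begin{lemma}\label{mixed}
Let $r\ge1$, and let $U$ be a collar of $\p M$ in $M$. Consider a family of
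admissible pairs with kernels in $\K_j$, and with attenuations bounded in
$W^{1,\infty}(M)$ and in $W^{r,\infty}(U)$. If the attenuations are bounded
(respectively, relatively compact) in $H^r_{loc}(M)$, then the functions $S$
are bounded (respectively, relatively compact) in $C^{r,r}$.
\end{lemma}

\begin{proof}
Apart from $E$, all the factors in \eqref{alpha1} and in $Q^\pm$ are smooth in
the boundary points, uniformly for $y\in M_j$ and $k\in\K_j$. By
\eqref{Bbound}, $|\B(q_+,q_-)|\le C\|\bar q_+\|_{L^2}\|\bar q_-\|_{L^2}$. So,
by the Arzel\`a--Ascoli theorem, it is enough to show that the derivatives of
order at most $r$ of
\begin{equation}\label{Emap}
 \p M\ni x\mapsto E(x,\cdot)\in L^2(M_j)
\end{equation}
are uniformly bounded and continuous (respectively, equicontinuous).

Let $1\le p<\infty$, and let $g$ range over a set that is bounded in
$L^\infty(U)$ and in $L^p_{loc}(M)$. For $0<t\le1$ consider the maps
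\[
 x\mapsto g\bigl((1-t)x+t\,\cdot\,\bigr)\in L^p(M_j).
\]
The argument of $g$ lies in $U$ for small $t$, and in $M_{j/\tau}$ for
$t\ge\tau$. Hence these maps are continuous, and bounded uniformly in $t$ and
$g$. A change of $x$ is a translation of $g$. So if the set is relatively
compact in $L^p_{loc}$, the maps with $t\ge\tau$ are equicontinuous, for each
$\tau>0$. Their integrals in $t$ against a polynomial are therefore uniformly
bounded and continuous (respectively, equicontinuous).

An $x$-derivative of $Ia(x,y)$ of order $l$, $1\le l\le r$, is a combination
with smooth coefficients of such integrals, with $g=\p^\gamma a$ and
$|\gamma|\le l$. Apply the Gagliardo--Nirenberg inequality \cite{Ni}
\[
 \|\p^\gamma g\|_{L^{2r/|\gamma|}}\le
 C\|g\|_{L^\infty}^{1-|\gamma|/r}\|g\|_{H^r}^{|\gamma|/r}
\]
to cutoffs of the attenuations and of their differences. It shows that we may
take $p=2r/l$. A derivative of $E$ of order at most $r$ is $E$ times a sum of
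products of derivatives of $Ia$, of total order at most $r$. Since $E$ is
uniformly Lipschitz, H\"older's inequality completes the proof.
\end{proof}

The inverse of the X-ray transform adds up the smoothness in the two
variables.

\begin{lemma}\label{inversion}
Let $M'\Subset M$ be open. There are a compact set $\Z$ of chords and a linear
operator $\T$ such that, for every integer $r\ge0$ and every $u$ of class
$C^{r,r}$ near $\Z$,
\begin{equation}\label{Tbound}
 \|\T u\|_{H^{2r-1/2}(\R^n)}\le C_r\|u\|_{r,r},\qquad
 \|u\|_{r,r}:=\sum_{|\gamma|,|\gamma'|\le r}
 \|\p_x^\gamma\p_{x'}^{\gamma'}u\|_{L^2(\Z)}.
\end{equation}
Moreover, $\|c-\T Ic\|_{C^l(M')}\le C_l\sup|c|$ for all $c\in C(\overline M)$
and all $l$.
\end{lemma}

\begin{proof}
Take $\phi\in C_c^\infty(M)$ equal to $1$ near $\overline{M'}$, and let $\Z$ be
the set of chords that meet $\supp\phi$. For a smooth weight $w$ supported in
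$\supp\phi\times\Sp$, put
\[
 F(y,v)=w(y,v)\,u\bigl(x_+(y,v),x_-(y,v)\bigr),\qquad I_w^*u=\int_\Sp F\,dv.
\]
The $L^2$ norms of $F$ and $v\cdot\nabla_yF$ are at most $C\|u\|_{0,0}$. Take
the Fourier transform in $y$, and use the Cauchy--Schwarz inequality together
with $\int_\Sp(1+(v\cdot\xi)^2)^{-1}dv\le C(1+|\xi|)^{-1}$. This gives
$\|I_w^*u\|_{H^{1/2}}\le C\|u\|_{0,0}$, which is the averaging lemma of
\cite{GLPS}.

If we use $x_-$ in place of $v$ as the variable of integration, a
$y$-derivative of $I_w^*u$ falls only on the weight or on the first argument
of $u$. If we use $x_+$, it falls only on the weight or on the second
argument. In both cases we obtain a sum of operators of the same type. Doing
each $r$ times gives $\|I^*_wu\|_{H^{2r+1/2}}\le C_r\|u\|_{r,r}$.

Extend $c$ by zero. Then
$I_\phi^*Ic=2\phi\,(|\cdot|^{1-n}*c)=c_n^{-1}\phi\,|D|^{-1}c$, where
$|D|=\sqrt{-\Delta}$ and $c_n>0$. Set $\T=c_n|D|I_\phi^*$. Then
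$c-\T Ic=|D|(1-\phi)|D|^{-1}c$. This has the stated bounds on $M'$, because off
the diagonal the kernel of $|D|$ is a multiple of $|y-y'|^{-n-1}$.
\end{proof}

Next we build a test function that ignores X-ray transforms but detects the
square of one. Fix a chord $\ell=(x_0,x_1)$, and use the coordinates
$y=x_0+z+t(x_1-x_0)$ with $z\in(x_1-x_0)^\perp\cong\R^{n-1}$. Near $x_0$ and
$x_1$ the boundary consists of the points $(p,t_0(p))$ and $(q,t_1(q))$, where
$t_0(0)=0$ and $t_1(0)=1$. So $\zeta=(p,q)$ is a chart on the chords near
$\ell$. The chord $\zeta$ lies on the line
\[
 z=z(\zeta,t):=p+\frac{t-t_0(p)}{t_1(q)-t_0(p)}(q-p)=(1-t)p+tq+O(|\zeta|^2).
\]
With $c$ extended by zero and a smooth $\omega>0$, we have
\begin{equation}\label{chart}
 Ic(\zeta)=\omega(\zeta)\int_{-1}^2c\bigl(z(\zeta,t),t\bigr)\,dt.
\end{equation}
Let $(\xi,\xi')$ be the variables dual to $(p,q)$.

\begin{lemma}\label{test}
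Let $\mathcal I\subset(0,1)$ be an open interval. There are a smooth cutoff
$\chi$, supported in the chart and equal to $1$ near $0$, a Schwartz function
$\Psi$ with $\hat\Psi\in C_c^\infty(\{\xi_1\xi_1'\ne0\})$, and a nonnegative
$\beta\in C_c^\infty(\R^{n-1}\times\mathcal I)$ with the following properties.
\begin{enumerate}
\item Put $[u]_\delta=\int(\chi u)(\delta\zeta)\Psi(\zeta)\,d\zeta$ for
$0<\delta<1$. Then $|[\varphi\,Ic]_\delta|\le C_{l,\varphi}\,\delta^l\sup|c|$
for every $l$, every polynomial $\varphi$ and every $c\in C(\overline M)$.
\item The function $B_0(p,q)=\int\beta((1-t)p+tq,t)\,dt$ satisfies
$\int B_0^2\,\Psi\,d\zeta\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\zeta\mapsto(z,w)=(z(\zeta,t),p-q)$ is a diffeomorphism near $0$,
uniformly for $t\in[-1,2]$. In these variables, at the origin,
\[
 \p_{w_1}(\xi\cdot p+\xi'\cdot q)=t\xi_1-(1-t)\xi_1'.
\]
This equals $1$ when $(\xi,\xi')=(e_1,-e_1)$. So the derivative is bounded below
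by a positive multiple of $|(\xi,\xi')|$ if $\supp\chi$ is small and
$(\xi,\xi')$ lies in a narrow open cone $\mathcal C\subset\{\xi_1\xi_1'\ne0\}$
about $(e_1,-e_1)$. The factor $c(z,t)$ in \eqref{chart} does not depend on
$w$. Integrating by parts in $w_1$, we get
\[
 \Bigl|\int e^{i\theta\cdot\zeta}\chi\varphi\,Ic\,d\zeta\Bigr|
 \le C_{l,\varphi}|\theta|^{-l}\sup|c|,\qquad\theta\in\mathcal C.
\]
By Fourier inversion, (1) holds whenever $\hat\Psi\in C_c^\infty(\mathcal C)$.

Take a nonzero $\phi\ge0$ in $C_c^\infty(\R^{n-1})$ and $s_1\ne s_2$ in
$\mathcal I$. The function
\[
 H(p,q)=\phi((1-s_1)p+s_1q)\,\phi((1-s_2)p+s_2q)
\]
is nonzero and compactly supported, so $\hat H$ vanishes on no open set. Choose
$\Psi$ with $\hat\Psi\in C_c^\infty(\mathcal C)$ and $\int H\Psi\ne0$. Let
$\beta_i(z,t)$ be $\phi(z)$ times a nonnegative smooth approximation of the
Dirac mass at $t=s_i$, and let $B_i$ be the corresponding function in (2). For
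close enough approximations, $\int B_1B_2\Psi\ne0$. By polarization, one of
$\beta_1$, $\beta_2$, $\beta_1+\beta_2$ satisfies (2).
\end{proof}

Finally we describe the shadows. Fix $x_0\in\p M$ and a finite set $Y\subset M$,
no two points of which are collinear with $x_0$. Fix $a_0\ge0$ in
$C^\infty(\overline M)$, an integer $N\ge1$, and a nonzero smooth $\psi\ge0$
supported in the unit ball of $\R^n$. Let $P_0$ correspond to $a_0$, and let $P$
correspond to
\begin{equation}\label{specks}
 a=a_0+\delta^{N+1}\sum_{y_0\in Y}\psi\Bigl(\frac{\cdot-y_0}{\delta}\Bigr).
\end{equation}
The {\em shadow} of $y_0$ is the half-line
$L(x_0,y_0)=\{y_0+s(y_0-x_0):s\ge0\}$. Let $T(x_0,y_0)$ be its
$C_0\delta$-neighborhood in $M$, where $C_0$ is a large constant. Let $D^i$
denote the $i$-th derivative at $\sigma=0$ along a fixed smooth curve
$x(\sigma)$ in $\p M$, with $x(0)=x_0$ and $\dot x(0)=e$. Put
$\psi_v(w)=\int_\R\psi(w+\tau v)\,d\tau$.

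\begin{lemma}\label{shadow}
Let $l\ge N+n+3$ and $\eps=\delta^{l-N-2}$. For $0\le i\le l$, $y\in M_j$ and
small $\delta$, we have $\eps|D^iP(\cdot,y)|\le C\lambda_{x_0}(y)$, where
\[
 \lambda_{x_0}(y):=\delta^{n+1}+
 \sum_{y_0\in Y}(\delta+|y-y_0|)\,1_{T(x_0,y_0)}(y).
\]
Further, let $y_0\in Y$, $v=v(x_0,y_0)$, $w\in\R^n$, and let $s>|y_0-x_0|$ be
such that $x_0+sv\in M$. Put $t=|y_0-x_0|/s$. Then at $y=x_0+sv+\delta w$, as
$\delta\to0$, we have $\eps D^iP(\cdot,y)\to0$ for $i<l$, and
\begin{equation}\label{profile}
 \eps D^lP(\cdot,y)\to-P_0(x_0,x_0+sv)\,(1-t)^l\,(\p_e^l\psi_v)(tw).
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be the term of \eqref{specks} centered at $y_0$. For small $\delta$, no
segment starting near $x_0$ meets the supports of two such terms. So $P-P_0$ is
the sum of the functions $P_0(e^{-Ib}-1)$. The smooth term $P_0$ contributes
$O(\eps)=O(\delta^{n+1})$. Now
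\[
 Ib(x,y)=\delta^{N+1}|x-y|\int_0^1
 \psi\Bigl(\frac{y+\tau(x-y)-y_0}{\delta}\Bigr)\,d\tau.
\]
At $x=x_0$ the integrand and its derivatives vanish unless $y\in T(x_0,y_0)$.
On their support, $\tau$ lies in an interval of length $O(\delta)$, and
$\tau\le C(\delta+|y-y_0|)$. Each derivative in $x$ costs at most
$C(1+\tau/\delta)$. Hence
\[
 |D^i(e^{-Ib}-1)|\le C\delta^{N+2-i}(\delta+|y-y_0|)^i\,1_{T(x_0,y_0)}(y).
\]
This proves the bound, and the limits for $i<l$. For $y=x_0+sv+\delta w$, the
substitution $\tau=1-t+\delta\tau'$ gives
\[
 \delta^{-N-2}Ib(x(\delta\sigma),y)\to\psi_v\bigl(tw+(1-t)\sigma e\bigr),
\]
together with all derivatives in $\sigma$. This proves \eqref{profile}.
\end{proof}

Note that $\p_e\psi_v$ depends only on $e$ modulo $v$. Since $v$ is transversal
to $\p M$ at $x_0$, a suitable curve gives \eqref{profile} with any prescribed
$e\perp v$.

\section{Generic determination of the attenuation}

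Here and in the next section we use the following remark. Smooth functions are
dense in $\U^m$. So if a set $F\subset\U^m$ has an interior point, there are a
smooth $a_0\in\U^m$, an integer $N$ and $\eta>0$ such that
\begin{equation}\label{ball}
 a_0+b\in F\quad\text{whenever }0\le b\in C_c^\infty(\Omega)
 \text{ and }\|b\|_{C^N}\le\eta.
\end{equation}
We take $N=m$ if $m$ is finite, and $N\ge2$ if $m=\infty$.

Let $m_0=m$ if $m$ is finite, and $m_0=2$ otherwise. Let $\mathcal N_j$ be the
set of nonnegative $\ta$ that vanish on $M\setminus\Omega$ and satisfy
$\|\ta\|_{W^{m_0,\infty}(M)}\le j$. These sets are compact in the uniform norm,
and they cover $\U^m$. For a chord $\ell$ that meets $\Omega$, let $F(j,\ell)$
be the set of $a\in\U^m$ for which there are $\ta\in\mathcal N_j$ and
$k,\tk\in\K_j$ such that both pairs are admissible and
\[
 \Lambda=\tilde\Lambda,\qquad|\tilde E(\ell)-E(\ell)|\ge1/j.
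\]

\begin{proposition}\label{prop_a}
The set $F(j,\ell)$ is closed and has empty interior.
\end{proposition}

\begin{proof}
It is closed by the compactness of $\mathcal N_j$ and $\K_j$, Proposition
\ref{kernel} and \eqref{same}. Suppose that it satisfies \eqref{ball}. Apply
Lemma \ref{test} with an interval $\mathcal I$ that parametrizes a piece of
$\ell$ inside $\Omega$, and insert the needle
\[
 b(z,t)=\delta^N\beta(z/\delta,t),\qquad a=a_0+b.
\]
After multiplying $\beta$ by a small positive constant, we have
$a\in F(j,\ell)$ for all small $\delta$. Let $\delta\to0$ along a sequence, and
choose corresponding $\ta,k,\tk$. These depend on $\delta$, but the constants
below do not. Since $a\to a_0$ in $H^N(M)$, Lemma \ref{mixed} shows that the
functions $S$ are relatively compact in $C^{N,N}$.

On chords, put
\[
 B=Ib,\qquad E_0=e^{-Ia_0},\qquad W=\frac{S-\tilde S}{\rho},\qquad
 h=\frac{E_0}{E_0+W}.
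\]
By \eqref{same}, $\tilde E=E_0e^{-B}+W$. Thus
$E_0+W=\tilde E+E_0(1-e^{-B})$ lies between two positive constants, and so does
$h$. Taking logarithms, we find $I\ta=u_1+u_2$, where
\begin{equation}\label{split}
 u_1=-\log(E_0+W),\qquad u_2=-\log\bigl(1+h(e^{-B}-1)\bigr).
\end{equation}

{\em Step 1: the functions $\ta$ are bounded in $H^{N+1/4}_{loc}(M)$.}
Suppose that the $\tilde S$ are bounded in $C^{r,r}$ for some $r$ with
$m_0\le r\le N$. By Lemma \ref{mixed}, this holds for $r=m_0$. Fix
$M'\Subset M$, and take $\Z$ and $\T$ from Lemma \ref{inversion}. Then $u_1$ and
$h$ are bounded in $C^{r,r}$ near $\Z$, so $\T u_1$ is bounded in $H^{2r-1/2}$.

Let $\mu$ be the length of the intersection of a chord with $\supp b$. On $\Z$
we have $|\p^\gamma B|\le C_\gamma\delta^{N-|\gamma|}\mu$ and $\mu\le C$. Since
$\supp b$ lies in a tube of radius $C\delta$, integration over lines gives
\[
 \|\mu\|_{L^2(\Z)}^2\le C\iint_{(\supp b)^2}\frac{dy\,dy'}{|y-y'|^{n-1}}
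 \le C\delta^n\log\frac1\delta\le C\delta^{3/2}.
\]
The function $u_2$ is a smooth function of $(h,B)$ that vanishes when $B=0$. So
every term in its derivatives contains $B$ or a derivative of $B$ as a factor.
It follows that
\[
 \|u_2\|_{0,0}\le C\delta^{N+3/4},\qquad\|u_2\|_{r,r}\le C\delta^{N+3/4-2r}.
\]
By \eqref{Tbound} and interpolation, $\|\T u_2\|_{H^s}\le C\delta^{N+1/4-s}$ for
$-\frac12\le s\le2r-\frac12$. Lemma \ref{inversion} now shows that the $\ta$ are
bounded in $H^s_{loc}(M)$ with $s=\min\{2r-\frac12,N+\frac14\}$.

If $r=N$, this is the claim. If $r<N$, then $m=\infty$ and $r\ge2$, so
$s\ge r+1$. In that case the $\ta$ vanish in a fixed collar, and Lemma
\ref{mixed} lets us repeat the argument with $r+1$. We reach $r=N$ in finitely
many steps.

{\em Step 2: the quadratic term.} By Step 1, Rellich's theorem and Lemma
\ref{mixed}, the $\tilde S$ are relatively compact in $C^{N,N}$. Hence so are
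$u_1$ and $h$ near $\supp\chi$. Since $B=O(\delta^N)$, \eqref{split} gives
\begin{equation}\label{expand}
 I\ta=u_1+hB+\tfrac12h(h-1)B^2+O(\delta^{3N}).
\end{equation}
We apply $[\,\cdot\,]_\delta$ to each term. By Lemma \ref{test}(1),
$[I\ta]_\delta=o(\delta^{2N})$.

Because of the support of $\hat\Psi$, we can write
$\Psi=\p_{p_1}^N\p_{q_1}^N\Psi_1$ with $\Psi_1$ Schwartz and $\int\Psi_1=0$. By
equicontinuity,
\[
 [u_1]_\delta=\delta^{2N}\int
 \bigl(\p_{p_1}^N\p_{q_1}^N(\chi u_1)\bigr)(\delta\zeta)\,\Psi_1(\zeta)\,d\zeta
 =o(\delta^{2N}).
\]

Let $h_N$ be the Taylor polynomial of $h$ of degree $N$ at $\zeta=0$. Its
coefficients are bounded, so $[h_NB]_\delta=o(\delta^{2N})$ by Lemma
\ref{test}(1). The function $\delta^{-N}(\chi(h-h_N))(\delta\zeta)$ is bounded
by $C|\zeta|^N$, and it tends to $0$ pointwise, again by equicontinuity.
Dominated convergence gives $[hB]_\delta=o(\delta^{2N})$.

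Finally, by \eqref{chart}, $\delta^{-N}B(\delta\zeta)$ is bounded and converges
pointwise to $\omega(0)B_0(\zeta)$. Dividing \eqref{expand} by $\delta^{2N}$, we
conclude that
\[
 h(\ell)\bigl(h(\ell)-1\bigr)\int B_0^2\,\Psi\,d\zeta\to0.
\]
By Lemma \ref{test}(2) and the lower bound on $h$, we get $h(\ell)\to1$. Then
$\tilde E(\ell)-E(\ell)=W(\ell)\to0$, contrary to the definition of
$F(j,\ell)$.
\end{proof}

\section{Generic determination of the scattering kernel}

We now treat two media with the same attenuation, and then complete the proofs
of Theorems \ref{thm_gen} and \ref{thm_loc}.

Fix $y_*\in\Omega$ and $v',v\in\Sp$, and put $x_1=x_-(y_*,v')$ and
$x_2=x_+(y_*,v)$. Let $F'(j,y_*,v',v)$ be the set of $a\in\U^m$ for which there
are $k,\tk\in\K_j$ such that $(a,k)$ and $(a,\tk)$ are admissible,
$S=\tilde S$ within distance $1/j$ of $(x_2,x_1)$, and
$|k-\tk|(y_*,v',v)\ge1/j$.

\begin{proposition}\label{prop_k}
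Suppose that $n\ge3$ and $v\ne\pm v'$, or that $n\ge2$ and $v=-v'$. Then
$F'(j,y_*,v',v)$ is closed and has empty interior.
\end{proposition}

\begin{proof}
It is closed for the same reasons as before. Suppose that it satisfies
\eqref{ball}. Put $y_i=x_i+t(y_*-x_i)$ for $i=1,2$, with $t<1$ so close to $1$
that $y_i\in\Omega$. Let $a$ be given by \eqref{specks} with $Y=\{y_1,y_2\}$.
For small $\delta$ it belongs to the set, and we choose corresponding $k,\tk$.
Along a sequence $\delta\to0$, the differences $k-\tk$ converge uniformly to a
continuous function $\kappa$ with $|\kappa(y_*,v',v)|\ge1/j$. We show that this
value is zero.

Choose a unit vector $e$ orthogonal to $v$ and $v'$. Let $D_1$ act on $x'$ at
$x_1$, and $D_2$ on $x$ at $x_2$, along curves for which \eqref{profile} holds
with this $e$. With $l$ and $\eps$ as in Lemma \ref{shadow}, put
\[
 \Theta=\eps^2D_1^lD_2^l(\alpha_1-\tilde\alpha_1)
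 =\eps^2D_1^lD_2^l(\tilde\alpha_2-\alpha_2).
\]
By \eqref{alpha1} and Lemma \ref{shadow}, the first expression is an integral
over $M_j$ of a function bounded by $C\lambda_{x_1}\lambda_{x_2}$. By
\eqref{alpha2} and \eqref{Bbound}, the second expression gives
\begin{equation}\label{multiple}
\begin{split}
 |\Theta|&\le C\iint
 \frac{\lambda_{x_2}(y)\lambda_{x_1}(y')}{|y-y'|^{n-1}}\,dy\,dy'\\
 &\le C\delta^{n+1}+C\sum_{i,i'}\int_{|w|\le\diam(M)}
 \frac{|T(x_2,y_i)\cap(T(x_1,y_{i'})+w)|}{|w|^{n-1}}\,dw.
\end{split}
\end{equation}

{\em Case $n\ge3$, $v\ne\pm v'$.} The points $x_1,x_2,y_*$ form a triangle whose
plane is parallel to $V=\operatorname{span}(v,v')$. The points $y_1,y_2$ lie on
two of its sides, and the segments $x_1y_2$ and $x_2y_1$ cross inside it. Hence
no shadow cast from $x_1$ is parallel to one cast from $x_2$, and
\begin{gather*}
 L(x_1,y_1)\cap L(x_2,y_2)=\{y_*\},\qquad
 L(x_1,y_2)\cap L(x_2,y_1)=\emptyset,\\
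 L(x_1,y_i)\cap L(x_2,y_i)=\{y_i\},\quad i=1,2.
\end{gather*}
The volumes in \eqref{multiple} are therefore $O(\delta^n)$. They vanish unless
$\dist(w,V)\le2C_0\delta$. Since $n\ge3$, this set shrinks to a null set, and
$|w|^{1-n}$ is locally integrable. So $\Theta=o(\delta^n)$.

We now compute $\Theta$ from single scattering. Within distance $O(\delta)$ of
$y_i$, both $\lambda_{x_1}$ and $\lambda_{x_2}$ are $O(\delta)$. So the part of
the integral outside a ball of radius $C\delta$ about $y_*$ is
$O(\delta^{n+1})$. Inside the ball put $y=y_*+\delta w$. Lemma \ref{shadow} and
bounded convergence show that $\delta^{-n}\Theta$ tends to
\[
 \kappa(y_*,v',v)\,P_0(x_1,y_*)P_0(x_2,y_*)\,\frac{(1-t)^{2l}}{t^n}
 \int_{\R^n}\p_e^l\psi_{v'}\,\p_e^l\psi_v\,dw.
\]
For $w'\in V^\perp$ let $\psi_V(w')=\int_V\psi(w'+w'')\,dw''$. Integrating first
over $V$, we find that the last integral equals
\[
 \bigl(1-(v\cdot v')^2\bigr)^{-1/2}\int_{V^\perp}(\p_e^l\psi_V)^2\,dw'.
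\]
This is positive, because $\psi_V$ is nonzero and compactly supported. Hence
$\kappa(y_*,v',v)=0$.

{\em Case $n\ge2$, $v=-v'$.} Now $x_1=x_2$ and $y_1=y_2$, so there is one
shadow. The volume in \eqref{multiple} is $O(\delta^{n-1})$, and it vanishes
unless $\dist(w,\R v)\le2C_0\delta$. So $\Theta=o(\delta^{n-1})$.

In the single scattering integral, the part outside the tube is
$O(\delta^{n+1})$. In the tube put $y=y(s)+\delta w$, with $y(s)=x_1+sv'$ and
$w\perp v'$. Let $s_1=|y_1-x_1|$ and $t(s)=s_1/s$. By Lemma \ref{shadow},
$\delta^{1-n}\Theta$ tends to the positive number
$\int_{v^\perp}(\p_e^l\psi_v)^2\,dw$ times
\[
 \int_{s>s_1,\ y(s)\in M}\kappa(y(s),v',-v')\,P_0(x_1,y(s))^2\,
 t(s)^{1-n}\,(1-t(s))^{2l}\,ds.
\]
So this integral vanishes for every $l\ge N+n+3$. The function $\kappa$ does not
depend on $l$, and $(1-t(s))^2$ is strictly increasing. By the Weierstrass
theorem, $\kappa(y(s),v',-v')=0$ for all $s>s_1$. This includes the point $y_*$.
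\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_gen} and \ref{thm_loc}]
Choose a countable dense set of chords $\ell$ that meet $\Omega$. For each case
of Proposition \ref{prop_k} that applies, choose a countable dense set of
triples $(y_*,v',v)$. Let $\G$ be the complement of the union of the
corresponding sets $F(j,\ell)$ and $F'(j,y_*,v',v)$, $j=1,2,\dots$. By
Propositions \ref{prop_a} and \ref{prop_k} and Baire's theorem, $\G$ is a dense
$G_\delta$ set.

In the setting of Theorem \ref{thm_loc} the ballistic parts agree, so
$S=\tilde S$ on $\Sigma_+\times\Sigma_-$. If the conclusion failed, then by
continuity it would fail at one of the chosen triples. Then $a$ would belong to
$F'(j,y_*,v',v)$ for large $j$, which is excluded.

In the setting of Theorem \ref{thm_gen} we get in the same way $Ia=I\ta$ on all
chords that meet $\Omega$. On the other chords both sides vanish. The X-ray
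transform is injective, so $a=\ta$. It remains to apply Theorem \ref{thm_loc}
with $\Sigma_\pm=\p M$.
\end{proof}

\section{Non-uniqueness near radial media}

It remains to prove Theorem \ref{thm_non}. For radial media the ballistic part
can be adjusted freely, apart from finitely many conditions at the diagonal,
and the scattered part is a compact perturbation of it.

All the kernels now depend only on the angle between $x$ and $x'$. We evaluate
them at $(x(\theta),x(0))$, where $x(\theta)=e_1\cos\theta+e_2\sin\theta$. This
gives functions on $[0,2\pi]$ that are symmetric about $\pi$. Among them,
$E_0=e^{-Ia_0}$ is smooth and $\rho=2^{1-n}\sin^{3-n}(\theta/2)$. Let $X^l$ be the
Banach space of symmetric $C^l$ functions on $[0,2\pi]$ whose derivatives of
order at most $l$ vanish at $0$. Division by $\sin(\theta/2)$ maps $X^{l+1}$
boundedly into $X^l$, and so does division by $\rho$. Fix $r=2m+6$.

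{\em Prescribing the ballistic part.} Given $u\in X^r$, define an even function
$g$ by $g(\cos(\theta/2))=u(\theta)$, and $g=0$ outside $[-1,1]$. For
$p=\cos(\theta/2)$ we have $\p_p=-2\p_\theta/\sin(\theta/2)$. So
$g\in C^{r/2}(\R)$, and $g$ is $C^r$ on $(-1,1)$. The Abel and Radon inversion
formulas \cite{Na} give a radial function $Au$, supported in $\overline M$, with
$IAu=u$:
\[
 Au(y)=-\frac1\pi\int_{|y|}^1\frac{g'(p)\,dp}{\sqrt{p^2-|y|^2}}
 =\frac1{4\pi}\int_0^{2\pi}(|D|g)(|y|\cos\varphi)\,d\varphi .
\]
These planar formulas apply in $\R^n$ because each chord lies in a plane through
the origin. The operator $|D|$ is pseudolocal and maps $C^l_c$ to $C^{l-2}$.
An even $C^l$ function of $|y|$ is a $C^l$ function of $y$. Hence $A$ is bounded
from $X^r$ to $C^m(\overline M)$ and to $C^{r-2}_{loc}(M)$. Moreover,
$Au\in C^{l-2}(M)$ whenever $u$ is $C^l$ on $(0,2\pi)$.

{\em Smoothness of the scattered part.} Let $(a,k)$ be admissible, radial and
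isotropic, with $k\in\K_j$. We claim that
\begin{equation}\label{double}
 a\in C(\overline M)\cap C^l(M)\quad\Longrightarrow\quad
 S\in C^{2l}(\R/2\pi\mathbb Z),
\end{equation}
with corresponding bounds. Fix $s_0$ with $1-1/j<s_0<1$. Split $a=a'+a''$ into
radial parts, with $a'\in C_c^l(M)$ and $a''=0$ for $|y|\le s_0$. For $x\in\p M$
and $y\in M_j$,
\[
 Ia''(x,y)=\int_{s_0}^1\frac{a''(s)\,s\,ds}{\sqrt{s^2-d^2}},
\]
where $d\le1-1/j$ is the distance from the origin to the line through $x$ and
$y$. Since $d^2$ is smooth in $(x,y)$, so is $Ia''$. Thus the map \eqref{Emap} is
$C^l$, and $S\in C^{l,l}$ as in the proof of Lemma \ref{mixed}. The identity
$S(x(\theta),x(\theta'))=S(\theta-\theta')$ now gives \eqref{double}.

{\em The antipodal argument.} For an even periodic function $S$ of class
$C^{r+2}$, let $\Pi S$ be the unique polynomial in $\sin^2(\theta/2)$, of degree
at most $r/2+1$, with $S-\Pi S\in X^{r+2}$. The range of $\Pi$ has dimension
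$r/2+2$. Choose a space $\mathcal V$ of dimension $r/2+3$, consisting of smooth
radial functions with compact support in $\{k_0>0\}$. Identify the range of
$\Pi$ linearly with a hyperplane $\mathcal V_0\subset\mathcal V$.

For $(w,\kappa)$ in a small closed ball about $0$ in $X^r\times\mathcal V$, put
\[
 a=a_0-A\log(1+w/E_0),\qquad k=k_0+\kappa .
\]
These pairs are admissible, with a common $j$. They lie in the given
neighborhood of $(a_0,k_0)$ if the ball is small enough. On chords $E=E_0+w$, so
different parameters give different pairs. Define
\[
 \Phi(w,\kappa)=(\Phi_1,\Phi_2)
 =\Bigl(w+\frac{S-\Pi S}{\rho},\ \Pi S\Bigr)\in X^r\times\mathcal V_0 .
\]
The kernel of $\Lambda$ is $\rho E+S=\rho E_0+\rho\Phi_1+\Phi_2$. So $\Phi$
determines $\Lambda$.

By \eqref{double}, $S$ is bounded in $C^{2r-4}$, and $2r-4>r+2$. By Proposition
\ref{kernel} and interpolation, $S$ depends continuously on $(w,\kappa)$ in
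$C^{r+2}$. So $(S-\Pi S)/\rho$ is continuous and bounded with values in
$X^{r+1}$, which embeds compactly in $X^r$. Thus $\Phi$ is the identity plus a
continuous compact map. The same is true of its odd part
$\frac12(\Phi(w,\kappa)-\Phi(-w,-\kappa))$.

We use Borsuk's theorem \cite[\S8]{De}. It says that an odd compact perturbation
of the identity on a ball, with no zero on the boundary sphere, has odd
Leray--Schauder degree. Its range then contains a neighborhood of $0$. The odd
part of $\Phi$ takes its values in the hyperplane $X^r\times\mathcal V_0$, so it
must have a zero $(w,\kappa)$ on the sphere. The two different pairs
$(a_\pm,k_\pm)$ given by $\pm(w,\kappa)$ then have the same operator $\Lambda$.

Finally, \eqref{same} gives $2w=(S_--S_+)/\rho$. If $w$ is $C^l$ on $(0,2\pi)$,
then $a_\pm\in C^{l-2}(M)$, and so $w$ is $C^{2l-4}$ on $(0,2\pi)$ by
\eqref{double}. Starting from $l=r\ge8$, we obtain $a_\pm\in C^\infty(M)$. This
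proves Theorem \ref{thm_non}.\qed

\end{document}
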